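\documentclass[a4paper,leqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thmIntr}{Theorem}
\renewcommand{\thethmIntr}{\Alph{thmIntr}}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\newtheorem{cor}[lem]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[lem]{Remark}
\numberwithin{equation}{section}

\newcommand{\bP}{\mathbb{P}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\tC}{\widetilde{C}}
\newcommand{\tA}{\widetilde{A}}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\irr}{irr}
\DeclareMathOperator{\Nm}{Nm}

\title[Theta quotients and the degree of irrationality]{Theta quotients and the degree of irrationality of Pryms and Jacobians}
\author{Claude}
\date{Autonomous unpublished manuscript}

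\begin{document}

\begin{abstract}
We bound the degree of irrationality of an abelian variety by means of quotients of theta functions by their translates. For Jacobians of genus $g$ this recovers the bound $2^g$ of Moretti and Rojas. For Prym varieties of dimension $g-1\geq2$ it lowers their bound from $2^{2g-3}$ to $2^{2g-4}$. A variant gives the bound $2\cdot n!$ for every principally polarized abelian variety of dimension $n$. We also prove a criterion which forces a rational map from an abelian $g$-fold to $\bP^g$ to have degree exactly $2^g$, and we answer two questions of Moretti and Rojas about their maps.
\end{abstract}

\maketitle

\section{Introduction}

Let $(A,\Theta)$ be a complex principally polarized abelian variety of dimension $n$, with theta function $\vartheta$. By the theorem of the square, the quotient $\vartheta(z+q)/\vartheta(z+q+t)$ is a rational section of a line bundle which depends on $t$ but not on $q$. Any points $q_0,\dots,q_n,t\in A$ therefore define a rational map
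\begin{equation}\label{eq:intro}
A\dashrightarrow\bP^n,\qquad z\longmapsto\left[\frac{\vartheta(z+q_0)}{\vartheta(z+q_0+t)}:\dots:\frac{\vartheta(z+q_n)}{\vartheta(z+q_n+t)}\right].
\end{equation}
In this note we estimate the degree of maps of this kind. The degree is small when the numerators have a large common zero locus, as happens if the $q_i$ lie on an Abel--Jacobi or an Abel--Prym curve. Our main application is the following:

\begin{thmIntr}\label{thm:prym}
Let $P$ be the Prym variety of a connected \'etale double cover of a smooth projective curve of genus $g\geq3$. Then $\irr(P)\leq 2^{2g-4}$.
\end{thmIntr}

Here $\irr(X)$ is the \emph{degree of irrationality} of a variety $X$, that is, the least degree of a dominant rational map $X\dashrightarrow\bP^{\dim X}$; see \cite{CM} for a survey. An abelian variety of dimension $n$ has $\irr\geq n+1$ by \cite{AP}, and a very general one has $\irr\geq(3n+1)/2$ when $n\geq3$ by \cite{CMNP}. Huang, Jiang and Yang \cite{HJY} recently completed the computation for abelian surfaces, where the value in the principally polarized case is $3$. In higher dimension, the best upper bounds we know of are those of Moretti and Rojas \cite{MR}, who work with Picard bundles: $2^g$ for Jacobians of genus $g$, and $2^{2g-3}$ for Pryms of dimension $g-1$. For a general curve, a map of degree $2^g$ from the Jacobian to the rational variety $M_{0,g+3}$ had been found earlier by Tevelev \cite{Tev}.

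Theorem \ref{thm:prym} thus halves the bound for Pryms. We deduce it from a general estimate, which also contains the bound for Jacobians.

\begin{thmIntr}\label{thm:general}
Let $A$ be an abelian variety of dimension $n\geq1$, and let $\pi:X\to A$ be a birational morphism from an integral projective variety. Let $x_0,\dots,x_n$ be effective Cartier divisors on $X$ such that:
\begin{enumerate}
\item[(a)] $\cO_X(x_i-x_0)\in\pi^*\Pic^0(A)$ for every $i$;
\item[(b)] $x_0\cap\dots\cap x_n$ is a finite set, with $b\geq0$ elements;
\item[(c)] $x_1\cap\dots\cap x_n$ has an isolated point which does not lie on $x_0$.
\end{enumerate}
Let $x$ be the common cohomology class of the $x_i$, and put $s_j:=\pi_*(x^j\cap[X])\in H^{2j}(A,\bZ)$. Then
\[
\irr(A)\leq\sum_{j=0}^n s_j\cdot s_{n-j}-2b.
\]
\end{thmIntr}

For a Jacobian one takes $X=C^{(g)}$, and the sum is $\sum_j\binom gj=2^g$. For a Prym one takes the variety of effective divisors with canonical norm and odd $h^0$. The key point is that the parity condition halves each class $s_j$ with $j\geq1$. The estimate of \cite{MR} is linear in these classes, whereas ours is quadratic, so the saving occurs twice. A special choice of the divisors $x_i$ then removes a term of lower order.

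Taking for $t$ a point of order two, one can dispense with one of the quotients in \eqref{eq:intro}. This leads to a bound which requires no curve at all:

\begin{thmIntr}\label{thm:ppav}
Every principally polarized abelian variety $A$ of dimension $n\geq 1$ satisfies $\irr(A)\leq2\cdot n!$.
\end{thmIntr}

For comparison, a general $n$-dimensional subsystem of $|2\Theta|$ gives $2^n\,n!$. For Pryms, Theorems \ref{thm:prym} and \ref{thm:ppav} combine as follows:
\[
\begin{array}{c|ccccc}
\dim P&4&5&6&7&d\geq 6\\ \hline
\text{bound of \cite{MR}}&128&512&2048&8192&2\cdot4^{d-1}\\
\text{new bound}&48&240&1024&4096&4^{d-1}
\end{array}
\]

The closest precedent for our constructions is \cite{HJY}. The cubic map constructed there on a Jacobian surface has the form \eqref{eq:intro}, with a special $t$ and with the $q_i$ forming a coset of a group of order three. Descent of an equivariant map along an isogeny, which we use for Theorem \ref{thm:ppav}, also appears in that paper.

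We have not been able to lower the bound $2^g$ for Jacobians. Our last result gives an obstruction to doing so:

\begin{thmIntr}\label{thm:rigid}
Let $A$ be an abelian variety of dimension $n\geq1$, and let $\varphi:A\dashrightarrow\bP^n$ be dominant. Assume that there is a proper closed subset of $A$ which contains $z+z'$ whenever $z,z'$ are distinct points of a general fiber of $\varphi$. Then $\deg(\varphi)=2^n$.
\end{thmIntr}

In particular, no family of rank two bundles with fixed determinant of degree $g-1$ can produce a smaller degree through its line subbundles of degree zero (Corollary \ref{cor:rank2}). Moretti and Rojas ask whether their maps remain dominant for special choices of the defining subspace, and whether the degree can drop; they settle the case $g=2$. We show in Proposition \ref{prop:question} that, in every genus, each choice gives a dominant map of degree $2^g$.

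It remains open whether $\irr(JC)=2^g$ for a very general curve of genus $g\geq3$, and whether the growth rate $4^d$ for Pryms can be lowered.

\section{Preliminaries}

We work over $\bC$. On smooth projective varieties we identify homology with cohomology by Poincar\'e duality.

\subsection{Counting isolated zeros}
Our degree estimates rest on a standard form of B\'ezout's inequality.

\begin{lem}\label{lem:bezout}
Let $Y$ be an integral projective variety of dimension $m$. Let $e_1,\dots,e_m$ be sections of line bundles on $Y$ which all have the same nef numerical class $h$. Then the common zero locus of the $e_i$ has at most $h^m$ isolated points.
\end{lem}

\begin{proof}
Let $F$ be the set of these isolated points. For $0\le k\le m$ we construct an effective cycle $Z_k$ of dimension $m-k$, supported on $\{e_1=\dots=e_k=0\}$, whose support contains $F$ and which satisfies $h^{m-k}\cdot Z_k\leq h^m$. The case $k=m$ is the lemma.

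Put $Z_0=[Y]$. Suppose that $e_{k+1}$ vanishes identically on a component of $Z_k$. This component contains no point of $F$, because the remaining $m-k-1$ equations cannot cut out an isolated point on it. Discard all such components; as $h$ is nef, the degree does not increase. Intersecting what is left with the divisor of $e_{k+1}$ gives $Z_{k+1}$.
\end{proof}

\subsection{Symmetric products}\label{sec:sym}
Let $C$ be a smooth projective curve of genus $g\geq 1$, and let $a:C^{(m)}\to\Pic^m(C)$ be the Abel--Jacobi map, with $m\geq1$. Its scheme-theoretic fibers are the complete linear systems. The divisors $x_p:=p+C^{(m-1)}$, for $p\in C$, are algebraically equivalent, and we write $x$ for their class. Since $a$ is the Albanese map of $C^{(m)}$, we have
\begin{equation}\label{eq:pic0}
\cO(x_p-x_q)\in a^*\Pic^0\big(\Pic^m(C)\big)\qquad\text{for all }p,q\in C.
\end{equation}
The class $x$ restricts to $x$ under the embeddings $C^{(m-1)}\hookrightarrow C^{(m)}$ given by adding a point. For $m=g$ the map $a$ is birational, and Poincar\'e's formula \cite[Chapter I, \S5]{ACGH} reads
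\begin{equation}\label{eq:poincare}
a_*(x^j)=\frac{\theta^j}{j!}\qquad(0\leq j\leq g),
\end{equation}
where $\theta$ is the class of the theta divisor.

\section{Rational maps via quotients of translates}

We first treat quotients by a general translate. The idea is to keep the common factor of proportionality in \eqref{eq:intro} as an extra unknown. A fiber is then cut out by $n+1$ nef divisors on a $\bP^1$-bundle.

\begin{proof}[Proof of Theorem \ref{thm:general}]
Put $L:=\cO_X(x_0)$, and use (a) to write $\cO_X(x_i)\cong L\otimes\pi^*\alpha_i$ with $\alpha_i\in\Pic^0(A)$. By (b) no curve lies in all the $x_i$, so $x$ is nef. Let $B:=x_0\cap\dots\cap x_n$, and let $w_0$ be a point as in (c). Choose a dense open set $A^\circ\subset A$ over which $\pi$ is an isomorphism and which meets none of the $\pi(x_i)$.

\smallskip
\emph{Step 1: construction of the map.} Consider the morphism
\[
\delta:X\times X\longrightarrow A,\qquad(w,w')\longmapsto\pi(w')-\pi(w).
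\]
Fix a general $t\in A$, so that $\delta$ is flat over a neighborhood of $t$ and
\begin{equation}\label{eq:generic}
\pi(w)\pm t\in A^\circ\qquad\text{for every }w\in B\cup\{w_0\}.
\end{equation}
Exactly one irreducible component $W$ of $\delta^{-1}(t)$ dominates the first factor. We give it the reduced structure; both projections $p_1,p_2:W\to X$ are birational. On the open set where $\pi(w)+t\in A^\circ$, the map $p_1$ has the inverse $w\mapsto(w,\pi^{-1}(\pi(w)+t))$, and similarly for $p_2$. By \eqref{eq:generic}, both projections are therefore isomorphisms over a neighborhood of $B\cup\{w_0\}$.

The maps $\pi p_1$ and $\pi p_2$ differ by a translation, and $\alpha_i$ is translation invariant. Hence the two pullbacks of $\alpha_i$ to $W$ are isomorphic; we identify them and denote them again by $\alpha_i$. With $L_k:=p_k^*L$, the two pullbacks of an equation of $x_i$ are nonzero sections
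\[
u_i\in H^0(W,L_1\otimes\alpha_i),\qquad v_i\in H^0(W,L_2\otimes\alpha_i).
\]
All the quotients $u_i/v_i$ are rational sections of $L_1\otimes L_2^{-1}$, so they define a rational map
\[
\varphi:=\left[\frac{u_0}{v_0}:\dots:\frac{u_n}{v_n}\right]:W\dashrightarrow\bP^n.
\]

\smallskip
\emph{Step 2: dominance.} By (c) and \eqref{eq:generic}, none of $u_0,v_0,\dots,v_n$ vanishes at the point $p_1^{-1}(w_0)$. Near this point $\varphi$ is a morphism, and its fiber over $[1:0:\dots:0]$ is $\{u_1=\dots=u_n=0\}$. By (c), this fiber has an isolated point. Thus $\varphi$ is generically finite, hence dominant.

\smallskip
\emph{Step 3: an intersection number.} Let $Y\to W$ be the $\bP^1$-bundle of rank one quotients of $L_1\oplus L_2$. Let $H$ be the tautological quotient, and $h$ its class. Since $L_1$ and $L_2$ are nef, so is $h$. Omitting pullbacks, the surjection $L_1\oplus L_2\to H$ is given by sections
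\[
\lambda\in H^0(Y,H\otimes L_1^{-1}),\qquad\mu\in H^0(Y,H\otimes L_2^{-1})
\]
with no common zero. Thus $(h-p_1^*x)(h-p_2^*x)=0$, which gives
\[
h^{n+1}=\sum_{j=0}^n(p_1^*x)^j\cdot(p_2^*x)^{n-j}\cdot[W].
\]
By flatness, the fundamental cycle of $\delta^{-1}(t)$ represents $\delta^*[t]\cap[X\times X]$. This cycle is the sum of $[W]$ and an effective $n$-cycle. Moreover, $\delta^*[t]$ is the pullback under $\pi\times\pi$ of the class of the diagonal $\Delta\subset A\times A$. As $x$ is nef, the projection formula yields
\begin{equation}\label{eq:h}
h^{n+1}\leq\sum_{j=0}^n(s_j\times s_{n-j})\cdot[\Delta]=\sum_{j=0}^ns_j\cdot s_{n-j}.
\end{equation}

\smallskip
\emph{Step 4: the degree.} For general $c=(c_0,\dots,c_n)\in(\bC^*)^{n+1}$, let $Z\subset Y$ be the common zero locus of the sections
\[
\lambda u_i-c_i\,\mu v_i\in H^0(Y,H\otimes\alpha_i),\qquad i=0,\dots,n.
\]
Let $W^\circ\subset W$ be the dense open set where no $u_i$ or $v_i$ vanishes. The part $Z^\circ$ of $Z$ lying over $W^\circ$ has $\lambda\mu\neq0$, and it projects bijectively onto $\varphi^{-1}([c])\cap W^\circ$. It therefore consists of $\deg(\varphi)$ points, which are isolated in $Z$.

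Next, $Z\cap\{\mu=0\}$ consists of one point over each point of $p_1^{-1}(B)$, so it has $b$ elements. By \eqref{eq:generic}, none of $\lambda,v_0,\dots,v_n$ vanishes near such a point. A nearby point of $Z$ with $\mu\neq0$ then has all $u_i\neq0$, so it belongs to the finite set $Z^\circ$. Hence these $b$ points are isolated in $Z$. By symmetry, $Z\cap\{\lambda=0\}$ provides $b$ further isolated points.

Lemma \ref{lem:bezout} now gives $\deg(\varphi)+2b\leq h^{n+1}$. Since $W$ is birational to $A$, the theorem follows from \eqref{eq:h}.
\end{proof}

We now turn to quotients by a translate of order two.

\begin{proof}[Proof of Theorem \ref{thm:ppav}]
By the decomposition theorem \cite[Theorem 4.3.1]{BL}, $(A,\Theta)$ is a product of principally polarized abelian varieties $(A_k,\Theta_k)$ with each $\Theta_k$ irreducible. Choose $\eta\in A[2]$ with a nonzero component in every factor. No nonzero translation of $A_k$ preserves $\Theta_k$, so $\Theta$ and $\Theta_\eta:=\Theta+\eta$ have no common component.

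The line bundle $\cO_A(\Theta_\eta-\Theta)$ has order two. Thus $2\Theta_\eta-2\Theta$ is the divisor of a rational function which is not a square. Adjoining a square root $u$ of it defines a connected \'etale double cover $\rho:\tA\to A$, which we regard as an isogeny. If $\varepsilon$ generates $\ker(\rho)$, then $u(z+\varepsilon)=-u(z)$. The polar divisor of $u$ is the ample divisor $\rho^*\Theta$.

Trivialize the cotangent bundle of $\tA$ by translations. We claim that the covectors $du(z)$, for $z\notin\rho^*\Theta$, span $T_0^*\tA$. Otherwise a nonzero constant vector field would annihilate $u$. Its flow would preserve $\rho^*\Theta$, whereas an ample divisor has finite stabilizer.

Choose $q_1,\dots,q_n\in\tA$ such that the $du(q_i)$ form a basis, and consider
\[
\Phi:\tA\dashrightarrow\bC^n,\qquad z\longmapsto\big(u(z+q_1),\dots,u(z+q_n)\big).
\]
This map is \'etale at the origin, hence dominant. The points of a general fiber are isolated in an intersection of $n$ divisors numerically equivalent to $\rho^*\Theta$. By Lemma \ref{lem:bezout},
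\[
\deg(\Phi)\leq(\rho^*\Theta)^n=2\cdot n!.
\]
Since $\Phi(z+\varepsilon)=-\Phi(z)$, the map $\Phi$ descends to a map $A\dashrightarrow\bC^n/\{\pm1\}$. Both quotient maps have degree two, so the descended map again has degree $\deg(\Phi)$. Its target is rational, with function field $\bC(y_1^2,y_2/y_1,\dots,y_n/y_1)$.
\end{proof}

\section{Application to Jacobians: rigidity of the degree $2^g$}

Let $C$ be a smooth projective curve of genus $g\geq1$. The bound of \cite{MR} is the simplest case of Theorem \ref{thm:general}.

\begin{cor}[Moretti--Rojas]\label{cor:jac}
One has $\irr(JC)\leq2^g$.
\end{cor}

\begin{proof}
Take $X=C^{(g)}$ and $x_i=x_{p_i}$ for distinct points $p_0,\dots,p_g\in C$. Condition (a) is \eqref{eq:pic0}. The intersection $x_1\cap\dots\cap x_g$ is the single point $p_1+\dots+p_g$, which is not on $x_0$. So (b) and (c) hold, with $b=0$. By \eqref{eq:poincare} we have $s_j\cdot s_{g-j}=\binom gj$.
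\end{proof}

Theorem \ref{thm:rigid} explains why different constructions arrive at this same number. Its proof uses the vanishing of traces of holomorphic forms, as in \cite{Mum69,AP}.

\begin{proof}[Proof of Theorem \ref{thm:rigid}]
Put $m:=\deg(\varphi)$. On a small ball $U$ around a general point of $\bP^n$, the map $\varphi$ has $m$ local inverses. Lift them to maps $z_1,\dots,z_m:U\to\bC^n$ with values in the universal cover of $A$. Their Jacobian matrices $M_1,\dots,M_m$ are invertible.

For $k\geq1$, the trace under $\varphi$ of a holomorphic $k$-form on $A$ is a holomorphic $k$-form on $\bP^n$, hence zero. Applying this to the constant forms gives
\[
\sum_{i=1}^m{\textstyle\bigwedge^k}M_i=0\qquad(1\leq k\leq n).
\]
For any $n\times n$ matrix $N$, the difference $\det(N+M)-\det(N)$ is a linear combination of the minors of $M$ of positive size, with coefficients depending only on $N$. Consequently, at each point of $U$,
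\begin{equation}\label{eq:trace}
\sum_{i=1}^m\det(N+M_i)=m\det(N).
\end{equation}
Take $N=M_1$. For $i\neq1$, the hypothesis says that $z_1+z_i$ takes values in a proper analytic subset, so $\det(M_1+M_i)=0$. Then \eqref{eq:trace} becomes $\det(2M_1)=m\det(M_1)$, that is, $m=2^n$.
\end{proof}

\begin{cor}\label{cor:rank2}
Fix $N\in\Pic^{g-1}(C)$, and let $\varphi:JC\dashrightarrow\bP^g$ be dominant. Assume that for a general fiber there is a rank two bundle $E$ on $C$, with $\det(E)\cong N$, which contains every point of that fiber as a line subbundle. Then $\deg(\varphi)=2^g$.
\end{cor}

\begin{proof}
Let $\alpha,\beta\subset E$ be non-isomorphic line subbundles of degree zero. The induced map $\alpha\to E/\beta\cong N\otimes\beta^{-1}$ is nonzero. So $\alpha\otimes\beta$ lies in the theta divisor $\{\gamma\in JC:h^0(N\otimes\gamma^{-1})>0\}$, and Theorem \ref{thm:rigid} applies.
\end{proof}

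Tevelev's map is of this kind up to a twist, with $E$ an elementary modification of $\cO_C^{\oplus2}$ at $g+3$ points. Note that the corollary makes no assumption on how $E$ varies with the fiber.

We finish this section with the questions raised in \cite[Section 4]{MR}. Let $g\geq2$, and embed $C$ in $\bP^{2g-1}$ by $L=\omega_C((g+1)p_0)$. Every $D\in C^{(g)}$ spans a $(g-1)$-plane $\langle D\rangle$, so
\[
S:=\{(D,y)\in C^{(g)}\times\bP^{2g-1}:\;y\in\langle D\rangle\}
\]
is a $\bP^{g-1}$-bundle over $C^{(g)}$. The projection $\beta:S\to\bP^{2g-1}$ has degree $2^g$. Indeed, by \cite[Sections 3 and 4]{MR} its fibers are the zero loci of the sections of a globally generated bundle of rank $g$ with $c_g=2^g$. The maps of \cite{MR} are
\[
\varphi_\Lambda:C^{(g)}\dashrightarrow\Lambda,\qquad D\longmapsto\langle D\rangle\cap\Lambda,
\]
where $\Lambda\subset\bP^{2g-1}$ is a $g$-plane.

\begin{prop}\label{prop:question}
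For every $g$-plane $\Lambda$, the map $\varphi_\Lambda$ is dominant of degree $2^g$.
\end{prop}

\begin{proof}
Let $U\subset H^0(L)$ be the $(g-1)$-dimensional space of equations of $\Lambda$. Let $\Sigma_k\subset C^{(g)}$ be the locus where $U\cap H^0(L(-D))$ has dimension $k$; equivalently, $\dim(\langle D\rangle\cap\Lambda)=k$.

We claim that $\dim\Sigma_k\leq g-1-k$ for $k\geq1$. Take an irreducible component, of dimension $m$, of the preimage of $\Sigma_k$ in $C^g$. It dominates the product of some $m$ of the factors. Since $m$ general points of $C$ impose $\min(m,g-1)$ conditions on $U$, we get $k\leq g-1-m$, as claimed.

It follows that the part of $I:=\beta^{-1}(\Lambda)$ lying over $C^{(g)}\setminus\Sigma_0$ has dimension at most $g-1$. Over $\Sigma_0$, the scheme $I$ projects isomorphically. Now $I$ is defined in $S$ by $g-1$ equations, so each of its components has dimension at least $g$. Hence $I$ is irreducible of dimension $g$, generically reduced, and birational to $C^{(g)}$. Therefore $[I]=\beta^*[\Lambda]$ and $\beta_*[I]=2^g[\Lambda]$, which is the assertion.
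\end{proof}

\section{The case of Prym varieties}

In this section we apply Theorem \ref{thm:general} to the birational model of a Prym variety that is also used in \cite{MR}.

\subsection{Basics on Prym varieties}
Let $f:\tC\to C$ be a connected \'etale double cover with involution $\sigma$, where $C$ has genus $g\geq3$. Let $P$ be its Prym variety, and put $d:=g-1=\dim P$. We use the following results of Mumford \cite{Mum71,Mum74}; see also \cite[Chapter 12]{BL}.

\begin{enumerate}
\item[(P1)] The theta class $\widetilde\theta$ of $J\tC$ restricts to $2\xi$, where $\xi$ is a principal polarization on $P$.
\item[(P2)] The fiber $\Nm^{-1}(\omega_C)\subset\Pic^{2d}(\tC)$ is the disjoint union of two translates $P^+$ and $P^-$ of $P$, on which $h^0$ is even and odd respectively. The generic values of $h^0$ on them are $0$ and $1$.
\item[(P3)] For every $q\in\tC$, tensoring with $\cO_{\tC}(\sigma q-q)$ exchanges $P^+$ and $P^-$.
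\item[(P4)] If $C$ is hyperelliptic, then $P$ is a Jacobian or a product of two Jacobians.
\end{enumerate}

In the hyperelliptic case, (P4) and Corollary \ref{cor:jac} give $\irr(P)\leq2^d\leq4^{d-1}$, which proves Theorem \ref{thm:prym}. \emph{From now on we assume that $C$ is not hyperelliptic.}

Let $X^\pm\subset\tC^{(2d)}$ be the scheme-theoretic preimage of $P^\pm$ under the Abel--Jacobi map, with its projection $\pi^\pm:X^\pm\to P^\pm$. Then $X^+\sqcup X^-$ is the preimage of $|\omega_C|\cong\bP^d$ under the norm map $\tC^{(2d)}\to C^{(2d)}$. The norm map is finite and flat, and it is \'etale over reduced divisors. Hence $X^\pm$ is reduced of pure dimension $d$, and each of its components dominates $|\omega_C|$.

The points lying over a reduced divisor $K\in|\omega_C|$ are its \emph{lifts}, obtained by choosing one point of $\tC$ over each of the $2d$ points of $K$. By (P3), changing one of these choices exchanges $X^+$ and $X^-$.

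The next two lemmas belong to the known theory of special subvarieties of Pryms; the class formula is due to Beauville \cite{Bea}. We include proofs for completeness.

\begin{lem}\label{lem:irreducible}
The variety $X^-$ is irreducible, and $\pi^-:X^-\to P^-$ is birational.
\end{lem}

\begin{proof}
Fix a reduced $K\in|\omega_C|$, and let $G$ be the monodromy group acting on $f^{-1}(K)$ as $K$ varies among reduced canonical divisors. Since $\omega_C$ is very ample, the variety
\[
\{(q,q',K')\in\tC\times\tC\times|\omega_C|:\;f(q)\neq f(q'),\ f(q)+f(q')\leq K'\}
\]
is a $\bP^{d-2}$-bundle over an open subset of $\tC\times\tC$, hence irreducible. So $G$ is transitive on the ordered pairs $(q,q')$ in $f^{-1}(K)$ with $f(q)\neq f(q')$.

A general tangent hyperplane of the canonical curve is simply tangent at one point and transverse elsewhere. A small loop around it transposes two points of the hyperplane section (see \cite[Chapter III, \S1]{ACGH}). As $f$ is \'etale, this shows that $G$ contains $(q\;q')(\sigma q\;\sigma q')$ for one such pair $(q,q')$, and then for all of them by conjugation. The product of the elements attached to $(q,q')$ and $(q,\sigma q')$ is $(q\;\sigma q)(q'\;\sigma q')$.

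Two lifts of $K$ in $X^-$ differ in an even number of choices, so $G$ permutes these lifts transitively. Hence $X^-$ is irreducible. By (P2), the general fiber of $\pi^-$ is one point.
\end{proof}

We identify the cohomology of any translate of $P$ with that of $P$, and we put $s_j^\pm:=\pi^\pm_*(x^j\cap[X^\pm])$.

\begin{lem}\label{lem:classes}
One has $s_0^-=1$, and $s_j^-=2^{j-1}\dfrac{\xi^j}{j!}$ for $1\leq j\leq d$.
\end{lem}

\begin{proof}
The first equality follows from Lemma \ref{lem:irreducible}. Fix $q\in\tC$ and put $p=f(q)$.

We begin with the sum $s_j^-+s_j^+$. The curve $\tC$ has genus $2d+1$. Consider its Abel--Jacobi map $a:\tC^{(2d+1)}\to\Pic^{2d+1}(\tC)$ and the subvariety $P':=P^-+q$, which equals $P^++\sigma q$ by (P3). The scheme $a^{-1}(P')$ is open and closed in the preimage of $|\omega_C(p)|=p+|\omega_C|$ under the norm map. As above, it is therefore reduced of the expected dimension $d$. Each of its points contains $q$ or $\sigma q$, so
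\[
a^*[P']=[q+X^-]+[\sigma q+X^+].
\]
Multiply by $x^j$ and push forward by $a$. The homology of $P'$ injects into that of $\Pic^{2d+1}(\tC)$, so \eqref{eq:poincare} and (P1) give
\[
s_j^-+s_j^+=\frac{\widetilde\theta^{\,j}}{j!}\bigg|_{P'}=2^j\frac{\xi^j}{j!}.
\]

It remains to see that the two summands agree for $j\geq1$. Let $T\subset\tC^{(2d-1)}$ be the scheme-theoretic preimage of $P^--q=P^+-\sigma q$. Then
\[
x_q\cap X^-=q+T,\qquad x_{\sigma q}\cap X^+=\sigma q+T
\]
as schemes. These are Cartier divisors on $X^-$ and $X^+$, because every component of $X^\pm$ dominates the base point free system $|\omega_C|$. Thus $s_j^-$ and $s_j^+$ are both equal to the pushforward of $x^{j-1}\cap[T]$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:prym}}
We choose the divisors $x_i$ so that they have as many common points as our argument needs. Let
\[
K=p_0+p_1+\dots+p_{2d-1}
\]
be a general canonical divisor. It is reduced. By the general position theorem \cite[Chapter III, \S1]{ACGH}, it is the only canonical divisor containing $p_1+\dots+p_d$. For $0\leq i\leq d$, pick $q_i\in f^{-1}(p_i)$ and let $x_i$ be the restriction of $x_{q_i}$ to $X^-$.

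\begin{lem}\label{lem:points}
The divisors $x_0,\dots,x_d$ on $X^-$ satisfy the hypotheses of Theorem \ref{thm:general}, with $b=2^{d-2}$.
\end{lem}

\begin{proof}
Condition (a) follows by restricting \eqref{eq:pic0}. The norm of a divisor in $x_1\cap\dots\cap x_d$ is canonical and contains $p_1+\dots+p_d$, so it equals $K$. Thus $x_1\cap\dots\cap x_d$ is the finite set of lifts of $K$ which lie in $X^-$ and contain $q_1,\dots,q_d$.

Fix the choice over $p_0$. There remain $d-1\geq1$ choices, over $p_{d+1},\dots,p_{2d-1}$, and exactly half of the resulting $2^{d-1}$ lifts lie in $X^-$. So $2^{d-2}$ points of $x_1\cap\dots\cap x_d$ contain $q_0$, which gives (b). Another $2^{d-2}$ contain $\sigma q_0$ instead, which gives (c).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:prym}]
Since $\xi^d=d!$, Lemma \ref{lem:classes} gives
\[
s_0^-\cdot s_d^-=2^{d-1},\qquad s_j^-\cdot s_{d-j}^-=2^{d-2}\binom dj\quad(1\leq j\leq d-1).
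\]
By Lemmas \ref{lem:irreducible} and \ref{lem:points}, Theorem \ref{thm:general} applies to $\pi^-:X^-\to P^-\cong P$. It yields
\[
\irr(P)\leq2\cdot2^{d-1}+2^{d-2}(2^d-2)-2\cdot2^{d-2}=2^{2d-2}=2^{2g-4}.\qedhere
\]
\end{proof}

\begin{rem}
The formula $2^{j-1}\xi^j/j!$ of Lemma \ref{lem:classes} does not extend to $j=0$. The last computation of \cite{MR} uses it for $j=0$ as well; with $s_0^-=1$, the top Chern class there becomes $2^{2g-3}+2^{g-2}$. The bound $2^{2g-3}$ stated in \cite{MR} is nevertheless correct, since it is the degree of the norm map $X^-\to|\omega_C|$.
\end{rem}

\end{document}
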